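\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\cbar}{\overline{\mathfrak{c}}}
\newcommand{\cred}{\mathfrak{c}^{\mathrm{red}}}
\newcommand{\cbarred}{\overline{\mathfrak{c}}^{\mathrm{red}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
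\newtheorem*{mainA}{Theorem \ref{thm:A}}
\newtheorem*{mainB}{Theorem \ref{thm:commutant}}
\newtheorem*{mainC}{Theorem \ref{thm:B}}
\newtheorem*{mainD}{Theorem \ref{thm:C}}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
\newtheorem*{keyws}{Keywords}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Roe algebras, stable Higson coronas\\ and the universal coefficient theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every space of bounded geometry, we identify the $K$-homology of the Roe algebra with the reduced $K$-theory of the stable Higson corona. Conversely, the Roe algebra consists of the locally compact operators which essentially commute with the stable Higson compactification, and the $K$-homology of the latter is the analytic structure group modulo compacts. We then show that the corona of a single union of finite graphs detects $KK$-equivalences between nuclear $C^*$-algebras. Consequently, the $K$-theory of coronas with nuclear coefficients is determined by the $K$-theory of the coefficients if and only if all separable nuclear $C^*$-algebras satisfy the universal coefficient theorem.
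\end{abstract}

\begin{msc}
19K35, 19K33, 19K56, 46L80, 51F30.
\end{msc}
\begin{keyws}
Coarse index theory, stable Higson corona, Roe algebra, Paschke duality, universal coefficient theorem.
\end{keyws}

\section*{Introduction}
This paper determines in which sense the Roe algebra $C^*(X)$ and the stable Higson corona $\cfrak(X)$ of a space of bounded geometry are dual to each other.

Emerson and Meyer \cite{EM} introduced the corona as the source of their coarse co-assembly map
\[\mu^*\colon \tilde K_{*+1}(\cfrak(X,B))\to KX^*(X,B)\]
and constructed a pairing of its $K$-theory with that of the Roe algebra. Wulff \cite{Wulff} explained the pairing by the formula
\[\ind_{/\K}(D_E)=\ind_{/\K}(D)\cdot[E]\]
for Dirac operators twisted by bundles of vanishing variation. He remarked that one would have expected the $K$-homology of the Roe algebra as the domain of $\mu^*$, and he offered his formula as evidence that the corona is a good substitute. Our first theorem says that the two groups are the same. Throughout, $X$ is an unbounded proper metric space of bounded geometry.

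\begin{mainA}
For every separable $C^*$-algebra $B$, there is an isomorphism
\[\tilde K_{*+1}(\cfrak(X,B))\cong KK_*(C^*(X),B)\,.\]
\end{mainA}

The right hand side is Kasparov's group, defined by countably generated Hilbert modules. No continuity condition is imposed on the representations of the non-separable algebra $C^*(X)$, because it turns out to hold automatically. The theorem is a form of Paschke duality \cite{Paschke}. A quantitative $K$-homology of uniform Roe algebras, in which slowly varying projections play a similar role, has recently been studied by Guo, Wang and Yu \cite{GWY}.

The duality also works in the opposite direction. This rests on the following description of the Roe algebra and of the structure algebra $D^*(X)$ in terms of the stable Higson compactification $\cbar(X)$.

\begin{mainB}
An operator $T$ belongs to $D^*(X)$ if and only if $[T\otimes1,f]$ is compact for all $f\in\cbar(X)$. It belongs to $C^*(X)$ if and only if it is, in addition, locally compact.
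\end{mainB}

With scalar Higson functions in place of $\cbar(X)$, the commutation condition characterizes the quasi-local operators \cite{ST}. Roe \cite{Roe} asked whether these can be approximated by operators of finite propagation. This is true under property A \cite{SZ} and false for expanders \cite{Ozawa}. Operator valued test functions were introduced by Bao, Chen and Zhang \cite{BCZ}, who compared the $K$-theory of the resulting strongly quasi-local algebra with that of $C^*(X)$ for spaces embedding coarsely into Hilbert space. Our proof shows that these two algebras are always equal. It follows the idea of Arveson's distance formula \cite{Arveson}.

\begin{mainC}
There is an isomorphism $K^*(\cbar(X))\cong K_{*+1}(D^*(X)/\K)$, under which restriction to $C_0(X)\otimes\K$ corresponds to the quotient map onto $D^*(X)/C^*(X)$.
\end{mainC}

This is the analogue, for the metric coarse structure, of the description of continuously controlled Roe algebras by metrizable coronas in \cite[Chapter 6]{HR}. It implies that the coarse index of a Dirac operator on a connected non-compact manifold of bounded geometry vanishes exactly if its fundamental class extends to the stable Higson compactification. It also shows that assembly and co-assembly are isomorphisms exactly if $\K\to\cbar(X)$ is an isomorphism in $K$-homology and in $K$-theory, respectively.

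One would now like to go further and express $K_*(\cfrak(X,B))$ by $K_*(C^*(X))$ and $K_*(B)$, as in the universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS}. Or one might hope for a corrected co-assembly conjecture which computes this group topologically also for expanders. Any such formula forces $K_*(\cfrak(X,B))$ to vanish when $K_*(B)$ does. Our last main theorem locates the difficulty precisely. Let $\X$ be the coarse disjoint union of a sequence which contains every finite connected graph with vertex degrees at most three infinitely often.

\begin{mainD}
For a separable nuclear $C^*$-algebra $B$, the following are equivalent:
\[KK(B,B)=0\,;\qquad K_*(\cfrak(\X,B))=0\,;\qquad KK_*(C^*(\X),B)=0\,.\]
\end{mainD}

Thus the vanishing statement just mentioned, for nuclear $B$, is \emph{equivalent} to the UCT for all separable nuclear $C^*$-algebras (Corollary \ref{cor:UCT}). In the same way, a topological formula for the $K$-theory of Roe algebras with coefficients would imply the K\"unneth formula for all of them (Proposition \ref{prop:Kunneth}). We do not decide the UCT problem here.

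The main technical tool is Theorem \ref{thm:graphs}. It converts projections which almost commute with given unitary matrices into slowly varying bundles over graphs of bounded degree. The graphs discretize Gaussian Markov chains, and the matrices reappear in the first Wiener chaos. The construction uses the representations of Julg--Valette \cite{JV} and Pytlik--Szwarc \cite{PS} and the replacement product of graphs (see \cite{RVW}). The passage from almost commuting projections to $KK$-theory is modelled on \cite{DWW,WY}.

\tableofcontents

\section{Operators and functions of vanishing variation}\label{sec:prelim}
All $C^*$-algebras are ungraded, and coefficient algebras $B$ are separable. We write $\K=\K(\ell^2)$ and $B_s=B\otimes\K$. The notation $S\equiv T$ means that $S-T$ is compact.

Bounded geometry provides a subset $Y\subseteq X$, a number $r>0$ and a Borel partition $X=\bigcup_{y\in Y}Z_y$ with two properties: $Z_y$ is a neighborhood of $y$ contained in the $r$-ball around $y$, and balls of any given radius contain uniformly finitely many points of $Y$. We fix these data and a point $o\in Y$.

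An \emph{$X$-module} is a separable Hilbert space $H$ with a non-degenerate representation of $C_0(X)$. It decomposes as $H=\bigoplus_yH_y$ with $H_y=1_{Z_y}H$, so operators have blocks $T_{yz}\colon H_z\to H_y$. The algebras $C^*(X,H)$ and $D^*(X,H)$ are the closures of the finite propagation operators which are locally compact and pseudolocal, respectively. We omit $H$ if it is a fixed infinite multiple $H_X$ of an ample module.

\begin{defn}[\cite{EM}]
The algebra $\cbar(X,B)$ consists of the bounded continuous functions $f\colon X\to B_s$ of \emph{vanishing variation}. This means that, for each $R$, the function $x\mapsto\sup\{\|f(x)-f(x')\|\mid d(x,x')\le R\}$ vanishes at infinity. The algebra $\cbarred(X,B)$ is defined in the same way, using functions into the multiplier algebra $\mathcal M(B_s)$ with $f(x)-f(x')\in B_s$ for all $x,x'$. The quotients by $C_0(X,B_s)$ are $\cfrak(X,B)$ and $\cred(X,B)$. We omit $B$ if $B=\C$.
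\end{defn}

We use three facts from \cite{EM}. The algebra $\cfrak(X,B)$ is a coarse invariant. The constant functions induce an injection $K_*(B)\to K_*(\cfrak(X,B))$. Its cokernel $\tilde K_*(\cfrak(X,B))$ is mapped isomorphically onto $K_*(\cred(X,B))$ by the inclusion.

The next lemma is also essentially contained in \cite{EM}.

\begin{lem}\label{lem:functor}
The functor $B\mapsto K_*(\cfrak(X,B))$ descends to a homological functor on the Kasparov category. In particular, it and $B\mapsto K_*(\cred(X,B))$ are homotopy invariant.
\end{lem}
\begin{proof}
A bounded linear section of a surjection preserves vanishing variation. Hence $\cfrak(X,\cdot)$ takes semisplit extensions to extensions, and the functor is split exact. It is stable, because a corner embedding $B\to B\otimes\K$ induces an isomorphism of coronas followed by conjugation with a constant isometry. By Higson's theorems \cite{Hig87,Hig88}, a stable split exact functor is homotopy invariant and factors through $KK$. It is homological because mapping cone extensions are semisplit.
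\end{proof}

A bounded function $f\colon Y\to\B_B(\cE)$, where $\cE$ is a Hilbert $B$-module, acts on $H\otimes\cE$ as $\bigoplus_y1\otimes f(y)$.

\begin{lem}\label{lem:estimate}
If $T_{yz}=0$ for $d(y,z)>R$, then
\[\|[T\otimes1,f]\|\le C_R\|T\|\sup_{d(y,z)\le R}\|f(y)-f(z)\|\,,\]
where $C_R$ depends only on $R$ and $Y$. Moreover, $C^*(X)$ and $\cbarred(Y,B)$ commute modulo compact operators on $H_X\otimes\ell^2\otimes B$.
\end{lem}
\begin{proof}
The set $\{(y,z)\mid d(y,z)\le R\}$ is a disjoint union of finitely many, say $C_R$, graphs of partial bijections. Accordingly, the commutator is a sum of $C_R$ direct sums of blocks $T_{yz}\otimes(f(z)-f(y))$. In the situation of the second statement these blocks are compact and tend to zero.
\end{proof}

Fix an orthonormal basis of each $H_y$. A \emph{local unit} is a projection $\chi=\bigoplus\chi_y$, where $\chi_y$ projects onto a finite initial segment of the basis, non-empty unless $H_y=0$. Local units lie in $C^*(X,H)$ and form a directed set.

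\begin{lem}\label{lem:units}
If $T$ is locally compact, then $\|T-\chi T\chi\|\to0$ along the local units. Hence a locally compact norm limit of finite propagation operators belongs to $C^*(X,H)$.
\end{lem}
\begin{proof}
Enumerate $Y=\{y_1,y_2,\dots\}$ and arrange that $(1-\chi_{y_i})1_{Z_{y_i}}T$ has norm at most $2^{-i}\varepsilon$, and likewise for $T^*$. For the second statement, note that $\chi S\chi$ is locally compact for every $S$ of finite propagation.
\end{proof}

The following averaging argument is a simple case of the phenomenon discovered by Johnson and Parrott \cite{JP}.

\begin{lem}\label{lem:average}
Let a compact metrizable group act by a strongly continuous unitary representation on a countably generated Hilbert $B$-module $\cE$. If $F\in\B_B(\cE)$ satisfies $gFg^{-1}\equiv F$ for all $g$, then $\int gFg^{-1}dg\equiv F$.
\end{lem}
\begin{proof}
The bounded map $g\mapsto gFg^{-1}-F$ takes values in the separable Banach space $\K_B(\cE)$. By strong continuity, preimages of closed balls are closed. So the map is Bochner integrable, and its integral is compact.
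\end{proof}

Finally we prove the automatic continuity mentioned in the introduction.

\begin{prop}\label{prop:normal}
Let $(A,I)$ be $(C^*(X),\K(H_X))$ or $(\cbar(X),C_0(X,\K))$. Every representation of $A$ on a countably generated Hilbert $B$-module $\cE$ satisfies $A\cE\subseteq\overline{I\cE}$.
\end{prop}
\begin{proof}
For $\alpha\in[0,1]$ and $t=1+d(x,o)$, let $u_\alpha(x)\in L^2(\R)$ be the normalized characteristic function of $[\alpha t,\alpha t+\sqrt t]$. Each $u_\alpha$ is continuous and has vanishing variation. If $\alpha\ne\beta$, then $u_\alpha(x)\perp u_\beta(x)$ outside a bounded set. Define isometries
\[S_\alpha(x)\colon\ell^2\to\ell^2\otimes L^2(\R)\cong\ell^2\,,\qquad\xi\mapsto\xi\otimes u_\alpha(x)\,.\]
The function $S_\alpha$ is a multiplier of $\cbar(X)$. After identifying each $H_y$ with $\ell^2$, the operator $\bigoplus_yS_\alpha(y)$ is a multiplier of $C^*(X)$. In both cases $\mathcal M(A/I)$ contains uncountably many isometries with orthogonal ranges. Hence $A/I$ has no non-zero representation on a separable Hilbert space. This proves the claim for $B=\C$.

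In general, let $(e_j)$ be an increasing sequential approximate unit of $I$ and let $\eta\in A\cE$. The elements $b_j=\langle\eta,(1-e_j)\eta\rangle\in B$ decrease. For each state $\omega$ of $B$, the first part applies to the separable Hilbert space obtained by localizing $\cE$ at $\omega$, and gives $\omega(b_j)\to0$. Dini's theorem on the quasi-state space yields $\|b_j\|\to0$. Thus $e_j\eta\to\eta$.
\end{proof}

\section{The $K$-homology of the Roe algebra}\label{sec:Roe}
Consider a representation of $C^*(X)$ on a countably generated Hilbert $B$-module $\cE$. Let $v_y$ be the rank one operator taking the first basis vector of $H_o$ to the first basis vector of $H_y$. Put
\[\cE'=v_o\cE\,,\qquad\cE_0=\overline{\K(H_X)\cE}\cong H_X\otimes\cE'\,.\]
On $\cE_0$ the representation is $a\mapsto a\otimes1$. For $F\in\B_B(\cE)$ define
\[f(y)=v_y^*Fv_y\in\B_B(\cE')\,,\qquad F'=\bigoplus_y1\otimes f(y)\in\B_B(\cE_0)\,.\]
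The submodule $\cE_0$ need not be complemented. But for a local unit $\chi$, the submodule $\chi\cE$ is complemented, and it is contained in $\cE_0$ by Proposition \ref{prop:normal}. So $F'\chi$ is an adjointable operator on $\cE$.

\begin{lem}\label{lem:diagonal}
Assume that $F$ commutes with $C^*(X)$ modulo compacts. Then $F\chi\equiv F'\chi$ for each local unit $\chi$. The function $f$ has vanishing variation, and all differences $f(y)-f(z)$ are compact.
\end{lem}
\begin{proof}
The compact group $\prod_yU(\chi_yH_y)$ is contained in $C^*(X)$ and acts strongly continuously on $\chi\cE=\bigoplus_y\chi_yH_y\otimes\cE'$. By Lemma \ref{lem:average}, $\chi F\chi$ is a compact perturbation of an invariant operator, that is,
\[F\chi\equiv\chi F\chi\equiv\bigoplus_y\chi_y\otimes f^\chi(y)\]
for some function $f^\chi$. Comparing diagonal entries at the first basis vectors gives $f-f^\chi\in C_0(Y,\K_B(\cE'))$. The $\chi_y$ have finite rank, so $F\chi\equiv F'\chi$.

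If $g$ is a partial bijection of $Y$ with bounded displacement, then $w=\sum_yv_{g(y)}v_y^*$ belongs to $C^*(X)$. Thus $[F',w]\equiv[F,w]\equiv0$. Its blocks $f(g(y))-f(y)$ are therefore compact and tend to zero. This proves the remaining claims.
\end{proof}

\begin{thm}\label{thm:A}
For every separable $C^*$-algebra $B$, there is an isomorphism
\[\tilde K_{*+1}(\cfrak(X,B))\cong KK_*(C^*(X),B)\,.\]
\end{thm}
\begin{proof}
We replace the left hand side by $K_{*+1}(\cred(Y,B))$ and write $H_B=\ell^2\otimes B$. Let $f$ be a lift of a projection in $M_l(\cred(Y,B))$. By Lemma \ref{lem:estimate}, $(H_X\otimes H_B^l,2f-1)$ is an odd Kasparov cycle. In the same way a lift of a unitary is the odd part of an even cycle. Homotopies lift to operator homotopies, so we obtain a homomorphism
\[\Phi\colon K_{*+1}(\cred(Y,B))\to KK_*(C^*(X),B)\,.\]

Conversely, let $(\cE,F)$ be a cycle and $f$ as above. Apply Lemma \ref{lem:diagonal} to $F$ and $F^*$. The cycle conditions then show that $f-f^*$ and $f^2-1$ lie in $C_0(Y,\K_B(\cE'))$. In the odd case, add the constant function $1$ on $H_B$ and identify $\cE'\oplus H_B\cong H_B$. Then $(1+f)/2$ becomes a projection in $\cred(Y,B)$. In the even case, stabilize both graded parts of $\cE'$ in this way, so that $f^+$ becomes a unitary in $\cred(Y,B)$. The resulting class $\Psi(\cE,F)$ does not depend on the identifications, since the constant functions $\mathcal M(B_s)$ have trivial $K$-theory.

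The construction is additive and commutes with the evaluation maps $C([0,1],B)\to B$. By Lemma \ref{lem:functor} it descends to $KK_*(C^*(X),B)$. Evidently $\Psi\Phi=\id$. Since $\Phi\Psi(\cE,F)$ is the sum of $(\cE_0,F')$ and a degenerate cycle, it remains to find a homotopy from $(\cE,F)$ to $(\cE_0,F')$.

Choose a norm continuous path $(\lambda_t)_{t\in[0,1)}$ of finite rank positive contractions on $H_X$, diagonal in the fixed basis, with $\lambda_0=0$ and $\lambda_t\to1$ strongly. Put
\[F_t=F'\lambda_t+(1-\lambda_t)^{1/2}F(1-\lambda_t)^{1/2}\quad(t<1)\,,\qquad F_1=F'\,.\]
On $\cE_0$ we have $F_t\to F'$ and $F_t^*\to F'^*$ strongly. Thus $(F_t)$ is an adjointable operator on the Hilbert $C([0,1],B)$-module
\[\overline\cE=\{\xi\in C([0,1],\cE)\mid\xi(1)\in\cE_0\}\,.\]
For a local unit $\chi$, the operator $k=(F-F')\chi$ is compact, and
\[F_t\chi-F'\chi=(1-\lambda_t)^{1/2}\,k\,(1-\lambda_t)^{1/2}\,.\]
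The range of $k^*$ lies in $\cE_0$, so this expression tends to zero in norm as $t\to1$. Hence it is compact on $\overline\cE$. The same holds with $F^*$ in place of $F$. For elements $a=\chi a\chi$, the cycle conditions for $(F_t)$ therefore follow from those for $F'$. Such elements are dense in $C^*(X)$ by Lemma \ref{lem:units}. So $(\overline\cE,(F_t))$ is the required homotopy.
\end{proof}

\begin{rem}
The Emerson--Meyer pairing is the product of $C^*(X)$ and $\cred(Y,B)$ in the Calkin algebra, followed by the boundary map. Up to sign conventions, $\Phi$ therefore turns it into the index pairing of $K$-theory and $K$-homology. The computations of \cite{EM} become computations of $K$-homology groups. For example, $K^*(C^*(\R^n))\cong K^*(\R^n)$.
\end{rem}

\section{The commutant of the stable Higson compactification}\label{sec:commutant}
For any $X$-module $H$, the algebra $\cbar(X)\subseteq\mathcal M(C_0(X)\otimes\K)$ acts on $H\otimes\ell^2$. The next lemma produces the test functions which detect long propagation. Let $\B_R$ be the weakly closed space of operators with $T_{yz}=0$ for $d(y,z)>R$.

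\begin{lem}\label{lem:Arveson}
Let $R>2r$, let $L\subseteq Y$ be finite, and let $\chi=\bigoplus_{y\in L}\chi_y$ be a finite rank projection. Assume that $\chi T\chi$ has distance at least $\delta>0$ from $\B_R$. Then there are unit vectors $\xi,\eta\in\chi H\otimes\C^N$ and a function $f\colon X\to M_N(\C)$ with $0\le f\le1$ such that
\[f\xi=\xi\,,\qquad f\eta=0\,,\qquad|\langle\eta,(T\otimes1)\xi\rangle|\ge\delta\,.\]
The function $f$ is $(R-2r)^{-1}$-Lipschitz and supported in the $R$-neighborhood of $L$.
\end{lem}
\begin{proof}
By the Hahn--Banach theorem there is a functional of norm one on $\B(\chi H)$ which annihilates $\chi\B_R\chi$ and has modulus at least $\delta$ on $\chi T\chi$. The singular value decomposition of its density writes it as $S\mapsto\langle\eta,(S\otimes1)\xi\rangle$ with unit vectors $\xi,\eta$.

Let $E_z\subseteq\C^N$ be the smallest subspace with $\xi_z\in H_z\otimes E_z$, and define $E'_y$ in the same way from $\eta$. Testing with rank one operators $H_z\to H_y$ shows that $E_z\perp E'_y$ whenever $d(y,z)\le R$. Let $P_s(x)$ be the projection onto the span of all $E_z$ with $d(z,x)\le s$, and put
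\[f(x)=\frac1{R-2r}\int_r^{R-r}P_s(x)\,ds\,.\]
For $x\in Z_y$, the matrix $f(x)$ is the identity on $E_y$ and zero on $E'_y$. Thus $f\xi=\xi$ and $f\eta=0$. Finally, $P_s(x)\le P_{s+d(x,x')}(x')$ gives
\[f(x)\le f(x')+\frac{d(x,x')}{R-2r}\,.\]
Exchanging $x$ and $x'$ yields the Lipschitz estimate.
\end{proof}

\begin{thm}\label{thm:commutant}
Let $H$ be an $X$-module. An operator $T\in\B(H)$ belongs to $D^*(X,H)$ if and only if $[T\otimes1,f]$ is compact for all $f\in\cbar(X)$. It belongs to $C^*(X,H)$ if and only if it is, in addition, locally compact.
\end{thm}
\begin{proof}
Let $T\in\B_R$ be pseudolocal, $f\in\cbar(X)$ and $\varepsilon>0$. Choose $\theta\in C_c(X,[0,1])$ equal to one on a large ball and with a small Lipschitz constant, so that $(1-\theta)f$ varies by at most $\varepsilon$ over distances up to $R+r$. Approximating $(1-\theta)f$ by a function constant on the $Z_y$, Lemma \ref{lem:estimate} gives
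\[\|[T\otimes1,(1-\theta)f]\|\le(C_R+2)\|T\|\varepsilon\,.\]
The commutator with $\theta f\in C_0(X)\otimes\K$ is compact. Hence $[T\otimes1,f]$ is compact.

Conversely, assume that all these commutators are compact. Then $T$ is pseudolocal. Let $\sum\varphi_i^2=1$ be a locally finite partition of unity with uniformly bounded supports. The operator $\sum\varphi_iT\varphi_i$ has finite propagation and differs from $T$ by a locally compact operator. By the first part we may subtract it, and so assume that $T$ is locally compact. By Lemma \ref{lem:units}, both assertions follow once we show that $T$ is a limit of finite propagation operators.

Suppose that its distance from them exceeds $\delta>0$. Cutting off finitely many $H_y$ on both sides changes $T$ by a compact operator, and so does not change this distance. Bounded subsets of $\B_R$ are relatively weakly compact in $\B_R$. Therefore, for every $R$ and outside every bounded set, there is a compression $\chi T\chi$ as in Lemma \ref{lem:Arveson}. Indeed, otherwise a weak limit point of approximants to these compressions would approximate the cut-off operator within $\delta$.

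Inductively we obtain $f_j,\xi_j,\eta_j$ with $R_j\to\infty$, where the supports of the $f_j$ are disjoint and tend to infinity. Then $f=\sum_jf_j$ belongs to $\cbar(X)$ and
\[|\langle\eta_j,[T\otimes1,f]\xi_j\rangle|=|\langle\eta_j,(T\otimes1)\xi_j\rangle|\ge\delta\,.\]
As $\xi_j\to0$ weakly, the commutator is not compact. This is a contradiction.
\end{proof}

\begin{rem}
The proof shows that a locally compact operator lies in the Roe algebra if its commutators with matrix valued contractions tend to zero uniformly with their Lipschitz constants. So the strongly quasi-local algebra of \cite{BCZ} is the Roe algebra.
\end{rem}

\section{The $K$-homology of the stable Higson compactification}\label{sec:compactification}
In this section $K^*(A)$ is the $K$-homology of \cite[Section 8.2]{HR}. It is generated by Fredholm modules on separable Hilbert spaces, subject to direct sums and operator homotopy. We write $\K$ also for the compact operators on $H_X$.

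\begin{lem}\label{lem:scalar}
Let $H$ be an $X$-module, and let $F\in\B(H\otimes\ell^2)$ commute with $\cbar(X)$ modulo compacts. Let $F_0\in\B(H)$ be its compression by the matrix unit $e_{11}$. Then $Ff\equiv(F_0\otimes1)f$ for all $f\in\cbar(X)$.
\end{lem}
\begin{proof}
Note first that $(k\otimes1)f$ is compact for all $k\in\K(H)$ and $f\in\cbar(X)$. Indeed, $k$ can be approximated by operators $kg$ with $g\in C_c(X)$.

Put $t(x)=\log_2(1+d(x,o))$ and $\vartheta_l=\max(0,1-|t-l|)$ for $l\in\Z$. These functions form a partition of unity whose Lipschitz constants tend to zero as $l\to\infty$. The function $\theta_l=\vartheta_{l-1}+\vartheta_l+\vartheta_{l+1}$ equals one on $\supp\vartheta_l$. If $l\ge0$ runs through one residue class modulo $5$, the supports of the $\theta_l$ are disjoint. By linearity and approximation we may assume that $f=\sum_lf_l$, summed over such a class, where $f_l$ is supported in $\supp\vartheta_l$ and takes values in $M_{n_l}(\C)\subseteq\K$.

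Let $\theta'=\sum\theta_l$ and $\theta=\sum\theta_l\otimes1_{n_l}\in\cbar(X)$, and let $H_l$ be the part of $H$ over $\supp\theta_l$. The group $\prod_lU(n_l)$ acts on $\bigoplus_lH_l\otimes\C^{n_l}$. Its elements $g$ satisfy $g\theta=\theta g\in\cbar(X)$, so $g\theta F\theta g^{-1}\equiv\theta^2F\equiv\theta F\theta$. Lemma \ref{lem:average} yields operators $F_l\in\B(H_l)$ with
\[\theta F\theta\equiv\bigoplus_lF_l\otimes1_{n_l}\,.\]
Compressing by $e_{11}$ gives $\theta'F_0\theta'\equiv\bigoplus F_l$. Also $[F_0,\theta']\equiv0$, because $\theta'\otimes e_{11}\in\cbar(X)$. Using $\theta f=\theta'f=f$ and the initial observation, we obtain
\[Ff\equiv\theta F\theta f\equiv\Big(\bigoplus_lF_l\otimes1\Big)f\equiv(\theta'F_0\theta'\otimes1)f\equiv(F_0\otimes1)f\,.\qedhere\]
\end{proof}

\begin{thm}\label{thm:B}
There is an isomorphism $K^*(\cbar(X))\cong K_{*+1}(D^*(X)/\K)$, under which restriction to $C_0(X)\otimes\K$ corresponds to the quotient map onto $D^*(X)/C^*(X)$. Restriction to the constant functions corresponds to the boundary map to $K_*(\K)$.
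\end{thm}
\begin{proof}
A Fredholm module over $\cbar(X)$ may be compressed to the non-degenerate part of the representation. By Proposition \ref{prop:normal} it then has the form $(H\otimes\ell^2,F)$ for an $X$-module $H$. By Lemma \ref{lem:scalar}, applied to $F$ and $F^*$, it is a compact perturbation of $(H\otimes\ell^2,F_0\otimes1)$ in the sense of $K$-homology. By Theorem \ref{thm:commutant}, the latter is a Fredholm module exactly if
\[F_0\in D^*(X,H)\,,\qquad F_0\equiv F_0^*\,,\qquad F_0^2\equiv1\,.\]
Since $F_0$ depends continuously on $F$, the group $K^*(\cbar(X))$ is generated by such pairs $(H,F_0)$, subject to sums and operator homotopies.

We conclude as in the usual proof of Paschke duality. By \cite[Section 12.4]{HR}, every $X$-module admits an isometry $V\colon H\to H_X$ in $D^*(X,H\oplus H_X)$. In the odd case we assign to $(H,F_0)$ the class of $V\frac{1+F_0}2V^*$. In the even case we add a degenerate module to achieve $H^+\cong H^-$ as $X$-modules, and assign the class of $VF_0^+V^*+1-VV^*$, where now $V$ is defined on $H^+$.

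These classes are independent of $V$, since $V'V^*\in D^*(X)$ for any other choice $V'$. They are independent of the identification $H^+\cong H^-$, since the commutant of $C_0(X)$ is a von Neumann algebra contained in $D^*(X,H^+)$ and has a connected unitary group.

Conversely, a projection $p$ over $D^*(X)/\K$ defines the pair $(H_X^l,2p-1)$, and a unitary defines an even pair. The two constructions are mutually inverse. Indeed, conjugation with the rotations
\[\begin{pmatrix}\cos t&-\sin t\,V^*\\ \sin t\,V&1-VV^*+\cos t\,VV^*\end{pmatrix}\in D^*(X,H\oplus H_X)\]
moves an operator from $H$ to $H_X$, up to degenerate summands.

Restricting to $C_0(X)\otimes\K$ retains the $K$-homology class of $(H,F_0)$. Restricting to $\K$ retains the Fredholm index of $F_0^+$. This proves the last two assertions.
\end{proof}

Recall that the modulo-$\K$-index of \cite[Section 7]{Wulff} is the image of the coarse index in $K_*(C^*(M)/\K)$. If $M$ is connected and non-compact, it vanishes exactly if the coarse index does.

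\begin{cor}
Let $M$ be a connected, non-compact, complete Riemannian manifold of bounded geometry.
\begin{itemize}
\item The coarse index of a Dirac operator $D$ vanishes if and only if $[D]\in K_*(M)$ is the restriction of a class in $K^*(\cbar(M))$.
\item The assembly map $K_*(M)\to K_*(C^*(M))$ is an isomorphism if and only if $\K\to\cbar(M)$ induces an isomorphism in $K$-homology.
\item The co-assembly map $\tilde K_{*+1}(\cfrak(M))\to K^*(M)$ is an isomorphism if and only if $\K\to\cbar(M)$ induces an isomorphism in $K$-theory.
\end{itemize}
\end{cor}
\begin{proof}
The first statement is the exact sequence of the ideal $C^*(M)/\K$ in $D^*(M)/\K$. Both conditions in the second mean that $K_*(D^*(M))=0$. The third is the reduced exact sequence of \cite{EM}, included for comparison.
\end{proof}

\section{Almost commuting matrices and Gaussian graphs}\label{sec:graphs}
For a sequence of $C^*$-algebras we write $(D_n)_\infty=\prod D_n/\bigoplus D_n$.

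\begin{defn}
Let $T_1=(T_{1,n})$ and $T_2=(T_{2,n})$ be sequences of unitaries in $M_{k_n}(\C)$. We denote by $\cQ_T(B)$ the algebra of those elements of $(M_{k_n}(\C)\otimes B_s)_\infty$ which commute with $T_1$ and $T_2$.
\end{defn}

Let $G=(G_n)$ be a sequence of finite graphs of uniformly bounded degree, regarded as the coarse disjoint union of all their components. Then
\[\cfrak(G,B)\subseteq(\B(\ell^2G_n)\otimes B_s)_\infty\]
is represented by the bounded functions whose variation along the edges of $G_n$ tends to zero. Let $\cR(G)\subseteq(\B(\ell^2G_n))_\infty$ be generated by the bounded sequences of operators of propagation at most one. By the estimate of Lemma \ref{lem:estimate}, it commutes with $\cfrak(G,B)$.

\begin{thm}\label{thm:graphs}
For every $T$ there are such a sequence $G$ and operators $J_n\colon\C^{k_n}\otimes\C^{m_n}\to\ell^2G_n$ with $\|J_n^*J_n-1\|\to0$, such that the following holds.
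\begin{enumerate}
\item The elements $JJ^*$ and $J(T_j\otimes1)J^*$ belong to $\cR(G)$. Hence $\Theta(f)=J^*fJ$ defines a $*$-homomorphism $\Theta\colon\cfrak(G,B)\to\cQ_T(B)$, natural in $B$.
\item If $B$ is unital and $p\in\cQ_T(B)$ is a projection, then there are projections $f,f^0\in\cfrak(G,B)$ and a sequence $\omega$ of rank one projections with
\[\Theta(f)=\Theta(f^0)+p\otimes\omega\,.\]
\item The map $\Theta_*\colon K_0(\cfrak(G,B))\to K_0(\cQ_T(B))$ is surjective for every $B$.
\end{enumerate}
\end{thm}

Here additional matrix factors are absorbed into $\K$. We first need a representation which has an isolated eigenvector, absent from its tensor powers, and which differs from the regular representation by finite rank operators. It comes from the family of \cite{JV,PS}.

\begin{lem}\label{lem:tree}
There are a Hilbert space $L$ with a real structure, real self-adjoint block diagonal unitaries $\tau_1,\dots,\tau_d$ on $L\oplus L$, a unit vector $\zeta\in L\oplus0$, and projections $\Pi_n$ on $L\oplus L$ with the following properties. Put $h_j=\frac1d\sum_s\tau_s^{\otimes j}$ and $\Pi^0=0\oplus1$.
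\begin{itemize}
\item The vector $\zeta$ is an eigenvector of $h_1$ with eigenvalue in $[0.5,0.54]$. The restriction of $h_1$ to $\zeta^\perp$ and all $h_j$ with $j\ge2$ have norm at most $0.3$.
\item Each $\Pi_n-\Pi^0$ has finite rank, $\|[\Pi_n,\tau_s]\|\to0$ and $\langle\zeta,\Pi_n\zeta\rangle\to1$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\Gamma$ be the free product of $d=10^4$ groups of order two, and let $h\in\C\Gamma$ be the average of the generators. Let $\lambda$ be the regular representation on $L=\ell^2\Gamma$. For $0<\rho<1$ and $c=\sqrt{1-\rho^2}$, let $\sigma_\rho(s)$ act by $\left(\begin{smallmatrix}\rho&c\\c&-\rho\end{smallmatrix}\right)$ on the span of $\delta_1,\delta_s$ and by $\lambda(s)$ on its complement. For a reduced word, induction gives
\[\sigma_\rho(s_1\cdots s_n)\delta_1=\rho^n\delta_1+c\sum_{i=1}^n\rho^{n-i}\delta_{s_1\cdots s_i}\,.\]
So $\delta_1$ is cyclic, with matrix coefficient $w\mapsto\rho^{|w|}$. The Cayley graph is a $d$-regular tree, whence $\|\lambda(h)\|\le2/\sqrt d$. Inspection of the $2\times2$ blocks now gives
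\begin{equation}\label{eq:rankone}
\big\|\sigma_\rho(h)-\rho\,|\delta_1\rangle\langle\delta_1|\big\|\le\frac2{\sqrt d}+\frac1{\sqrt d}+\frac1d\le0.04\,.
\end{equation}
Put $\tau=\sigma_{1/2}\oplus\lambda$. The statements about $h_1$ follow from \eqref{eq:rankone} by the min-max principle.

On a dense subspace, the matrix coefficients of $\tau$ are $O(2^{-|w|})$. For $j\ge2$ and $\xi$ in a dense subspace, those of $\tau^{\otimes j}$ are thus $O(4^{-|w|})$. The coefficients of $h^{2l}$ are non-negative, so
\[\langle\xi,h_j^{2l}\xi\rangle\le C_\xi\langle\delta_1,\sigma_{1/4}(h)^{2l}\delta_1\rangle\le C_\xi\,0.29^{2l}\]
for all $l$. Hence $\|h_j\|\le0.29$.

Finally let $\alpha_n(w)=\frac\pi2\min(1,|w|/n)$ and
\[\Pi_n=\begin{pmatrix}\cos^2\alpha_n&\cos\alpha_n\sin\alpha_n\\\cos\alpha_n\sin\alpha_n&\sin^2\alpha_n\end{pmatrix}\,.\]
Both $\sigma_{1/2}(s)$ and $\lambda(s)$ preserve the planes spanned by $\delta_w,\delta_{sw}$, on which $\alpha_n$ varies by $O(1/n)$. They agree except on one plane, where $\alpha_n=O(1/n)$. So the commutators are $O(1/n)$. The other two properties are immediate.
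\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
We construct $G_n$ for each $n\ge2$ and mostly suppress the index $n$.

\medskip\noindent\emph{Step 1: The Gaussian Markov chains.}
Choose a finite dimensional $L_n\subseteq L$ such that $L_n\oplus L_n$ contains $\zeta$, the range of $\Pi_n-\Pi^0$, and the images of this range under all $\tau_s$. Put
\[\cH=\C^k\otimes(L_n\oplus L_n)\,,\qquad\cH'=\C^k\otimes\operatorname{im}(\Pi_n-\Pi^0)\,.\]
Consider the $d+3$ unitaries $U_t$ on $\C^k\otimes(L\oplus L)$ given by $1\otimes\tau_s$, by $T_j\otimes1$, and by the scalar $i$. Let $C_t$ be their compressions to $\cH$.

For an integer $m$ to be chosen, let $\Omega$ be the probability space of block diagonal maps $V=V_1\oplus V_2\colon\cH\to\C^m\oplus\C^m$ whose entries in the two blocks are independent complex Gaussians of variance $1/m$. If $W$ is an independent copy of $V$, then
\[V'=VC_t+W(1-C_t^*C_t)^{1/2}\]
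has the same distribution as $V$. Since $U_t\cH'\subseteq\cH$, we have the exact identity
\begin{equation}\label{eq:exact}
V'\xi=VU_t\xi\qquad(\xi\in\cH')\,.
\end{equation}
Define Markov operators on $L^2(\Omega)$ by $(\sM_t\varphi)(V)=\mathbb E[\varphi(V')\mid V]$. We write $\sM_{\tau_s}$, $\sM_{T_j}$, $\sM_i$ for the three kinds and put $\sM=\frac1d\sum_s\sM_{\tau_s}$.

The space $\cL$ of complex linear functions of $V$ is identified isometrically with $\cH\otimes\C^m$ by sending $(\xi_1\oplus\xi_2)\otimes e_\mu$ to $\sqrt m\,(V_1\xi_1+V_2\xi_2)_\mu$. On $\cL$ the operator $\sM_t$ is $C_t\otimes1$. By the Wiener chaos decomposition and Mehler's formula \cite[Chapters 2 and 4]{Janson},
\[L^2(\Omega)=\bigoplus_{j\ge0}\operatorname{Sym}^j(\cL\oplus\overline\cL)\,,\]
and $\sM_t$ acts on the $j$-th summand by the $j$-th tensor power of its action on $\cL\oplus\overline\cL$. So on the $j$-th summand, $\sM$ is a compression of a multiple of $h_j$.

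Let $\cL_\zeta=\C^k\otimes\zeta\otimes\C^m\subseteq\cL$. By Lemma \ref{lem:tree}, the self-adjoint operator $\sM$ is $1$ on the constants, is a scalar in $[0.5,0.54]$ on $\cL_\zeta\oplus\overline{\cL_\zeta}$, and has norm at most $0.3$ on the orthogonal complement of these spaces. Fix a continuous function $\theta$ which is $1$ on $[0.5,0.54]$ and supported in $[0.4,0.6]$. The operator $\sM_i$ acts as $i$ on $\cL$ and as $-i$ on $\overline\cL$. Thus the projection onto $\cL_\zeta$ is
\begin{equation}\label{eq:q}
q=\tfrac12(1-i\sM_i)\,\theta(\sM)\,.
\end{equation}
Let $I\colon\C^k\otimes\C^m\to L^2(\Omega)$ be the isometry onto $\cL_\zeta$. Then $\sM_{T_j}I=I(T_j\otimes1)$.

\medskip\noindent\emph{Step 2: Discretization.}
Let $\mathcal F=\C\oplus\cL\oplus\overline\cL$. On $\mathcal F$ the $L^8$-norm is bounded by a universal multiple of the $L^2$-norm. The $L^8$-norm of $\|V\|$ is bounded in terms of $\dim\cH$ alone. By H\"older's inequality there is $\varepsilon>0$, independent of $m$, such that
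\begin{equation}\label{eq:bad}
\int_{\Omega'}(1+\|V\|^2)|\varphi|^2\le\tfrac1n\|\varphi\|_2^2\qquad\text{if }\varphi\in\mathcal F\text{ and }\mathbb P(\Omega')\le\varepsilon\,.
\end{equation}
By the law of large numbers we can choose $m\ge n\dim\cH$ so that the compact set $\{\|V^*V-1\|\le1/n\}$ has probability greater than $1-\varepsilon/2$.

Within this set choose a finite family $\mathcal C$ of disjoint Borel \emph{cells} of equal measure, whose union has a complement $\Omega'$ of probability at most $\varepsilon$. Choose them so small that $V$ and all unit vectors of $\mathcal F$ vary by at most $1/n$ on each cell. Let $E$ be the projection onto the span $\ell^2\mathcal C\subseteq L^2(\Omega)$ of their characteristic functions. By \eqref{eq:bad},
\begin{equation}\label{eq:E}
\|(1-E)|_{\mathcal F}\|\to0\qquad(n\to\infty)\,.
\end{equation}
The matrix of $E\sM_tE$ is $\mu_t(c,c')=\mathbb P(V'\in c'\mid V\in c)$. Its row and column sums are at most one.

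\medskip\noindent\emph{Step 3: The graph.}
Fix a family of expanders, and take a member with $N\ge n\,\#\mathcal C$ vertices. The vertex set of $G_n$ is $\mathcal C\times\{1,\dots,N\}$, and each \emph{cloud} $\{c\}\times\{1,\dots,N\}$ carries a copy of this expander. For each $t$, choose a partial bijection $w_t$ which maps exactly $\lfloor N\mu_t(c,c')\rfloor$ points of the cloud $c'$ into the cloud $c$, for all $c,c'$. Join $x$ and $w_t(x)$ by an edge. The degrees are bounded independently of $n$.

We identify $\ell^2\mathcal C$ also with the functions in $\ell^2G_n$ which are constant on clouds, and let $e$ be the projection onto them. Then
\begin{equation}\label{eq:markov}
\|ew_te-E\sM_tE\|\le1/n\,.
\end{equation}
Put $J=EI\colon\C^k\otimes\C^m\to\ell^2\mathcal C\subseteq\ell^2G_n$. It is asymptotically isometric by \eqref{eq:E}.

\medskip\noindent\emph{Step 4: Proof of the first assertion.}
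We calculate modulo null sequences. By the uniform spectral gap of the clouds, $e$ is a continuous function of their Laplacian, so $e\in\cR(G)$. By \eqref{eq:markov}, all $E\sM_tE$ belong to $\cR(G)$.

By \eqref{eq:E}, $E$ dominates the spectral projection of $\sM$ for $(0.3,1]$. Hence $\theta(E\sM E)=\theta(\sM)$. All $\sM_t$ preserve $\mathcal F$, so \eqref{eq:q} gives
\[JJ^*=\tfrac12(E-iE\sM_iE)\,\theta(E\sM E)\,,\qquad J(T_j\otimes1)J^*=E\sM_{T_j}E\,JJ^*\,.\]
These elements lie in $\cR(G)$ and therefore commute with $\cfrak(G,B)$. Consequently $\Theta$ is multiplicative, and its image commutes with $T_j\otimes1$.

\medskip\noindent\emph{Step 5: Proof of the second assertion.}
Represent $p$ by projections $p_n\in M_k(\C)\otimes M_{l}(B)$, where $l$ depends on $n$. Let $\Pi^0_m=0\oplus1$ on $\C^m\oplus\C^m$ and put
\[K=p_n\otimes(\Pi_n-\Pi^0)\in\B(\cH)\otimes M_l(B)\,,\qquad P(V)=\Pi_m^0+VKV^*\,.\]
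The operator $\Pi^0+K=p_n\otimes\Pi_n+(1-p_n)\otimes\Pi^0$ is a projection. If $V$ is a block diagonal isometry, then so is $P(V)$, because
\[P(V)=V(\Pi^0+K)V^*+\Pi^0_m(1-VV^*)\,.\]
On the cells, $P(V)$ is thus within $O(1/n)$ of a projection. Pick a point $V_c$ in each cell $c$. Let $f$ have the value $P(V_c)$ on the cloud $c$, and let $f^0$ be constant with value $\Pi_m^0$.

If an edge of type $t$ joins two clouds $c,c'$, then $\mu_t(c,c')>0$. So there are $V\in c$ and $V'\in c'$ satisfying \eqref{eq:exact}. As $K$ is supported on $\cH'$,
\[P(V')-P(V)=V(U_tKU_t^*-K)V^*\,.\]
The middle factor has norm at most $\|[\Pi_n,\tau_s]\|$, $\|[p_n,T_j]\|$ or $0$, according to the kind of $t$. Hence the variation of $f$ along edges tends to zero, and $f,f^0$ are projections in $\cfrak(G,B)$.

On the cells, $f-f^0$ is within $O(1/n)$ of $VKV^*$. On $\Omega'$ we use $-\|V\|^2\le VKV^*\le\|V\|^2$ and \eqref{eq:bad}. Together with \eqref{eq:E} this gives
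\[\Theta(f)-\Theta(f^0)=I^*(VKV^*)I\qquad\text{modulo null sequences.}\]
To evaluate this, choose an orthonormal basis of $\cH$ adapted to the two blocks, whose members with indices $a=1,\dots,k$ are the vectors $e_a\otimes\zeta$. For $a,b\le k$, $\mu,\mu'\le m$ and $\nu,\nu'\le2m$, Wick's formula yields
\[m\sum_{\alpha,\beta}\mathbb E\big[\overline{V_{\mu a}}\,V_{\nu\alpha}\,\overline{V_{\nu'\beta}}\,V_{\mu'b}\big]K_{\alpha\beta}
=\frac1m\,\delta_{\mu\nu}\delta_{\mu'\nu'}K_{ab}+\frac1m\,\delta_{ab}\delta_{\mu\mu'}\delta_{\nu\nu'}\sum_{\alpha\sim\nu}K_{\alpha\alpha}\,,\]
where $\alpha\sim\nu$ means that the indices belong to the same block. The second term is a diagonal operator of norm at most $\dim\cH/m\le1/n$. The first term is $\langle\zeta,\Pi_n\zeta\rangle\,p_n\otimes\omega_n$, where $\omega_n$ projects onto the unit vector $m^{-1/2}\sum_{\mu\le m}e_\mu\otimes e_\mu\in\C^m\otimes\C^{2m}$. Since $\langle\zeta,\Pi_n\zeta\rangle\to1$, the assertion follows.

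\medskip\noindent\emph{Step 6: Proof of the third assertion.}
If $B$ is unital, then $\cQ_T(B)$ has an approximate unit of projections $(1_{k_n}\otimes1_{l(n)}\otimes1_B)$. Matrices over it can be moved into it by isometries acting on $\ell^2$. So its $K_0$-group is generated by projections $p\in\cQ_T(B)$, and
\[[p]=[p\otimes\omega]=\Theta_*([f]-[f^0])\,.\]
The general case follows by adjoining a unit, since both functors are split exact and $\Theta$ is natural.
\end{proof}

\section{Application to the universal coefficient theorem}\label{sec:UCT}
Recall that $\X$ is the coarse disjoint union of all finite connected graphs with degrees at most three, each repeated infinitely often. Replacing vertices by paths of a fixed length shows that every sequence $G$ as above is coarsely equivalent to a union of components of $\X$. Hence $\cfrak(G,B)$ is a direct summand of $\cfrak(\X,B)$.

To apply Theorem \ref{thm:graphs} to a separable nuclear algebra $D$, we pass to
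\[A_0=C_0(\R^2)\otimes D\otimes\K\,,\qquad A=A_0^+\,.\]
The algebra $A_0$ is nuclear and $KK$-equivalent to $D$. It is singly generated, being separable and stable \cite{OZ}. It is quasidiagonal, being a suspension \cite{Voi}. So the unital algebra $A$ is generated by two self-adjoint contractions $a_1,a_2$. If $\pi\colon A\to\B(H)$ is a faithful unital representation of infinite multiplicity on a separable Hilbert space, there are finite rank projections $\chi_l\nearrow1$ which asymptotically commute with $\pi(A)$ \cite[Section 7.2]{BO}.

Since $A$ is nuclear, Kasparov's version of Voiculescu's theorem \cite{Kas} says that $\pi\otimes1$ approximately contains the identity representation of $A$. That is, there are vectors $W_n$ in the Hilbert $A$-module $H\otimes A$ with
\begin{equation}\label{eq:W}
\langle W_n,W_n\rangle=1\,,\qquad\|\pi(a)W_n-W_na\|\to0\quad(a\in A)\,.
\end{equation}

Let $\cQ(B)$ be the commutant of $\pi(A)$ in $(\K(H)\otimes B_s)_\infty$. For a sequence $l(n)\to\infty$, the corner of $\cQ(B)$ cut out by $(\chi_{l(n)})$ is $\cQ_T(B)$ with
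\[T_{j,n}=\exp\big(i\,\chi_{l(n)}\pi(a_j)\chi_{l(n)}\big)\in\B(\chi_{l(n)}H)\,.\]
The algebra $\cQ(B)$ is the directed union of these corners. Theorem \ref{thm:graphs} therefore gives
\begin{equation}\label{eq:vanish}
K_0(\cfrak(\X,B))=0\quad\Longrightarrow\quad K_0(\cQ(B))=0\,.
\end{equation}

\begin{thm}\label{thm:C}
For a separable nuclear $C^*$-algebra $B$, the following are equivalent:
\[KK(B,B)=0\,;\qquad K_*(\cfrak(\X,B))=0\,;\qquad KK_*(C^*(\X),B)=0\,.\]
\end{thm}
\begin{proof}
The first condition implies the second by Lemma \ref{lem:functor}. The second implies the third by Theorem \ref{thm:A}.

Assume the third. Then every class in $K_*(\cfrak(\X,B))$ is constant. Split $\X$ into two infinite unions of components, so that the corona becomes a direct sum. The constants inject into the $K$-theory of each summand, so a constant class with one vanishing component is zero. Thus both summands have trivial $K$-theory, which is the second condition.

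Now assume the second condition, and form $A_0,A,\pi$ from $D=B$. By Lemma \ref{lem:functor} and \eqref{eq:vanish},
\[K_0(\cQ(A_0))=K_0(\cQ(SA_0))=0\,,\]
where $S$ denotes suspension. For a separable algebra $C$, let $\cP(C)$ be the commutant of $\pi(A)$ in the asymptotic algebra
\[C_b([1,\infty),\K(H)\otimes C_s)\,/\,C_0([1,\infty),\K(H)\otimes C_s)\,.\]
Evaluation at the integers gives an extension
\[0\to\cQ(SC)\to\cP(C)\to\cQ(C)\to0\,.\]
Surjectivity follows by linear interpolation, and the kernel is identified by cutting paths at the integers. Hence $K_0(\cP(A_0))=0$. The functor $\cP$ is split exact. So, if $\epsilon\colon A\to\C$ is the augmentation and $u\colon\C\to A$ the unit, then $u\circ\epsilon$ induces the identity on $K_0(\cP(A))$.

Multiplication is an asymptotic morphism from $A\otimes\cP(C)$ to $\K(H)\otimes C_s$. Taking $E$-theory products with it (\cite{GHT}; one may restrict to separable subalgebras of $\cP(C)$) yields a homomorphism
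\[\Xi\colon K_0(\cP(C))\to E(A,C)\,,\]
natural in $C$. It sends a projection $p$ to the asymptotic morphism $a\mapsto\pi(a)p$.

Interpolate the vectors \eqref{eq:W} in $H\otimes\ell^2\otimes A$ by
\[W(n+t)=\cos(\tfrac\pi2t)\,W_n\otimes e_n+\sin(\tfrac\pi2t)\,W_{n+1}\otimes e_{n+1}\qquad(0\le t\le1)\,.\]
This is a continuous path of unit vectors which still satisfies \eqref{eq:W}. The rank one projections $p(t)=|W(t)\rangle\langle W(t)|$ define $p\in\cP(A)$, and $\pi(a)p(t)$ is asymptotic to $|W(t)a\rangle\langle W(t)|$. This asymptotic morphism is conjugate to a corner embedding, so $\Xi[p]=\id_A$. Therefore
\[\id_A=\Xi[p]=\Xi\big((u\circ\epsilon)_*[p]\big)=u\circ\epsilon\in E(A,A)\,.\]
The inclusion $A_0\to A$ is left invertible in $E$-theory and is annihilated by $\epsilon$. Thus $E(A_0,A_0)=0$. As $A_0$ is nuclear, this group is $KK(A_0,A_0)\cong KK(B,B)$.
\end{proof}

\begin{cor}\label{cor:UCT}
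A $KK$-morphism between separable nuclear $C^*$-algebras is invertible if and only if it induces an isomorphism on $K_*(\cfrak(\X,\cdot))$. The following are equivalent:
\begin{enumerate}
\item Every separable nuclear $C^*$-algebra satisfies the UCT.
\item For every $X$ of bounded geometry and every separable nuclear $B$ with $K_*(B)=0$, we have $K_*(\cfrak(X,B))=0$.
\item The same holds for the single space $X=\X$.
\end{enumerate}
\end{cor}
\begin{proof}
A $KK$-morphism between nuclear algebras is represented, after suspension, by a semisplit extension of nuclear algebras. So it has a nuclear cone in the triangulated Kasparov category \cite{MN}. The first statement follows by applying Lemma \ref{lem:functor} and Theorem \ref{thm:C} to this cone.

The UCT implies that $KK(B,B)=0$ whenever $K_*(B)=0$. So 1 implies 2, which implies 3. Conversely, every separable $B$ receives a $KK$-morphism from a separable commutative algebra which is an isomorphism in $K$-theory, and $B$ satisfies the UCT if this morphism is invertible \cite{RS}. For nuclear $B$, its cone is nuclear with trivial $K$-theory. Condition 3 and Theorem \ref{thm:C} make the cone zero.
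\end{proof}

We close with the corresponding statement for the Roe algebra. Its proof is an application of the twisting product of \cite[Section 8]{Wulff}. As there, $C^*_{/\K}(X,B)$ denotes the Roe algebra with coefficients in $B$ modulo the compact operators.

\begin{prop}\label{prop:Kunneth}
If $B$ is separable and $K_*(C^*_{/\K}(\X,B))=0$, then $K_*(D\otimes B)=0$ for every separable nuclear $C^*$-algebra $D$.
\end{prop}
\begin{proof}
Form $A$ from $D$. Choose $l(n)\to\infty$ so fast that the projections $|W_n\rangle\langle W_n|$ from \eqref{eq:W} define an element $p\in\cQ_T(A)$. Let $G,J,f,f^0$ be given by Theorem \ref{thm:graphs}. The algebra $C^*_{/\K}(G,B)$ has trivial $K$-theory, since this is a direct summand of the corresponding group for $\X$. By the first assertion of that theorem,
\[\iota(a\otimes b)=J\big(\chi_{l(n)}\pi(a)\chi_{l(n)}\otimes1\big)J^*\otimes b\otimes e_{11}\]
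defines a $*$-homomorphism $\iota\colon A\otimes B\to C^*_{/\K}(G,B)$.

The projections $f,f^0\in\cfrak(G,A)$ commute with $C^*_{/\K}(G,B)$ by the estimate of Lemma \ref{lem:estimate}. Multiplying by them gives $*$-homomorphisms
\[\rho,\rho^0\colon C^*_{/\K}(G,B)\to(A\otimes B\otimes\K)_\infty\,.\]
By the second assertion of Theorem \ref{thm:graphs}, $\rho\iota$ is the orthogonal sum of $\rho^0\iota$ and of $a\otimes b\mapsto J(\pi(a)p\otimes\omega)J^*\otimes b\otimes e_{11}$. By \eqref{eq:W}, the latter is conjugate to the diagonal corner embedding
\[\Delta\colon A\otimes B\to(A\otimes B\otimes\K)_\infty\,.\]
Since $\iota_*=0$, we obtain $\Delta_*=0$. But $\Delta_*$ is injective: if a diagonal class in the product comes from the direct sum, then one of its coordinates vanishes. So $K_*(A\otimes B)=0$, and $K_*(D\otimes B)$ is a direct summand of this group.
\end{proof}

Thus, if the $K$-theory of $C^*_{/\K}(\X,B)$ vanishes for all separable $B$ with $K_*(B)=0$, then every separable nuclear $C^*$-algebra satisfies the K\"unneth formula, by the cone argument of Corollary \ref{cor:UCT}.

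\end{document}
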